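\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate,fullpage,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\Q}{\mathbb Q}
\newcommand{\e}{\mathbf e}
\newcommand{\HH}{\mathcal H}
\newcommand{\QQQ}{\mathfrak Q}
\newcommand{\Smm}{\mathcal S}
\newcommand{\Stm}{\mathbf T^{\mathsf S}}
\newcommand{\rqq}{\mathbf q}
\newcommand{\rtt}{\mathbf t}
\DeclareMathOperator{\diam}{diam}
\let\epsilon\varepsilon

\title{On the collapse of the tree in the shocked map}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The shocked map is obtained by gluing the boundary of a Brownian disk to itself
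along an independent continuum random tree. Fredes and Sep\'ulveda proved that
it is trivial: the gluing shrinks the tree to a point. We give a short proof of
their theorem, directly in finite volume. It combines two facts, both proved
here. A branch of the tree is traced by a set of times with zero
$1/2$-dimensional Hausdorff measure, and the ends of a boundary arc of length
$h$ are at expected distance $O(\sqrt h)$. As a complement, we revisit the
bounds on the diameter of the tree in the discrete model.
\end{abstract}

\maketitle

\section{Introduction}

A tree-decorated quadrangulation is a rooted quadrangulation with $f$ faces,
together with a subtree with $k$ edges that contains the root edge. Fredes and
Sep\'ulveda \cite{FS20} showed that a uniform such pair can be built from two
independent pieces. One takes a uniform quadrangulation with a simple boundary
of length $2k$, and glues this boundary along the contour of a uniform plane
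tree.

The regime $k\asymp\sqrt f$ is the critical one. Both pieces then have diameter
of order $f^{1/4}$, the first converges to a Brownian disk
\cite{BM17,GM19a,BCFS}, and the second converges to the continuum random tree
(CRT). Gluing the two limits gives the \emph{shocked map} of \cite{FS23}. It is a
compact metric space $\Smm$ with a distinguished subset $\Stm$, the image of the
tree (Definition~\ref{d.sm}).

\subsection{Main results}

Our purpose is to give a simpler proof of the main theorem of \cite{FS23}.

\begin{thm}[{\cite[Theorem 1.1]{FS23}}]\label{t.main}
Let $(\Smm,\Stm)$ be the shocked map built from a Brownian disk of area $1$ and
any fixed perimeter $L>0$. Almost surely, $\Smm$ is this disk with its boundary
identified to a single point, and $\Stm$ is that point.
\end{thm}

The idea is to travel along a branch of the tree. The gluing lets us jump over
any subtree at no cost, so we only have to cover the set $R$ of times at which
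the contour is on the branch. Crossing a time interval $I$ through the disk costs
at most $C|I|^{1/2}$ on average. Since the disk is independent of the tree, a
cover of $R$ by intervals $I_i$ gives a route of mean cost at most
$C\sum_i|I_i|^{1/2}$. But $R$ is the set of record times of a Brownian path, and
for such a set this sum can be made arbitrarily small.

The only earlier proof we know is that of \cite{FS23}. It glues a Brownian
half-plane to a bi-infinite tree, derives mixing from a spatial Markov property,
and applies Kingman's theorem. It then returns to finite volume by comparing
explorations of finite and infinite discrete maps and passing to the limit in
their Radon--Nikodym derivatives. The proof below uses no half-plane, spatial
Markov property, ergodic theorem or discrete map. It needs only the construction
of the disk, the law of the minimum of the Brownian snake, and textbook facts on
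Brownian motion.

Both of our ingredients have precedents. By L\'evy's theorem the record set has
the law of the Brownian zero set, whose $1/2$-dimensional measure vanishes by a
theorem of Taylor \cite{Tay55}; see also \cite[Chapter 4]{MP10}. We reprove this
in a few lines, with a device that \cite{FS23} apply to the glued distance:
subadditivity and scaling force a variable to be constant, and it is small with
positive probability. Distances between boundary points of the disk were bounded
through the labels, up to logarithmic factors, by Gwynne and Miller
\cite{GM19b}. For the disk with free area, their law was found by Le Gall
\cite{LG22}. We prove the first moment bound that we need at fixed area. Our
contribution is to notice that these two facts imply the theorem.

As a complement we treat the discrete statement \cite[Theorem 1.2]{FS23}, with a
slightly better lower bound than the $f^{1/4}/(\log f)^\alpha$, $\alpha>1$, given
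there.

\begin{thm}\label{t.discrete}
Fix $\sigma>0$. Let $(\rqq_f,\rtt_f)$ be a uniform tree-decorated
quadrangulation with $f$ faces and $k\sim\sigma\sqrt f$ tree edges, and let
$\diam(\rtt_f)$ be the diameter of the tree for the distance of $\rqq_f$.
\begin{enumerate}[(i)]
\item There is a constant $C$ such that, for all large $f$ and all $\epsilon>0$,
\[
\P\big(\diam(\rtt_f)\le \epsilon f^{1/4}/\log f\big)\le C\sqrt\epsilon .
\]
\item Granted the convergence \eqref{e.input} of the unglued map,
$f^{-1/4}\diam(\rtt_f)\to0$ in probability, and $(8f/9)^{-1/4}(\rqq_f,\rtt_f)$
converges in law, in the Gromov--Hausdorff-uniform topology, to the shocked map
with $L=3\sigma/\sqrt2$.
\end{enumerate}
\end{thm}

The input \eqref{e.input} is the one used in \cite{FS23}. We describe its status
in Section~\ref{ss.discrete} and use it only for (ii). For (i) we keep the
exploration by layers of \cite{FS23}, which builds on \cite{CC19,GM21}, but we
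run it in a finite map. This avoids local limits and stable limit theorems.

Section~\ref{s.prel} gives the definitions. Section~\ref{s.cont} contains the
whole proof of Theorem~\ref{t.main}, and Section~\ref{s.disc} that of
Theorem~\ref{t.discrete}.

\section{Preliminaries}\label{s.prel}

The letters $c$ and $C$ denote positive constants that depend at most on $L$ or
$\sigma$, and may change from line to line.

\subsection{The Brownian disk}

We recall what we need of the construction in \cite[Section 2]{BM17}. For a
continuous path $X$ started at $0$, write $\underline X_t=\min_{[0,t]}X$ and let
$T_x$ be the hitting time of $-x$. For Brownian motion, $T_x$ has density
$j_x(t)=x(2\pi t^3)^{-1/2}e^{-x^2/(2t)}\mathbf 1_{t>0}$.

Let $X$ be the first-passage bridge from $0$ to $-L$ with duration $1$. By
\cite[Section 2.1]{BM17}, for $0<y<L$ the law of $X$ stopped at $T_y$ has density
\begin{equation}\label{e.density}
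j_{L-y}(1-T_y)/j_L(1)
\end{equation}
with respect to that of Brownian motion stopped at $T_y$. Given $X$, let $Z^0$ be
the continuous centred Gaussian process with covariance
$\min_{[s,t]}(X-\underline X)$ for $s\le t$. Let $b$ be an independent Brownian
bridge of duration $L$, and set $Z_t=Z^0_t+\sqrt3\,b(-\underline X_t)$. The
Brownian disk $(\QQQ,D)$ of area $1$ and perimeter $L$ is a compact metric space,
with a projection $p:[0,1]\to\QQQ$ such that
\begin{equation}\label{e.labels}
D(p(s),p(t))\le Z_s+Z_t-2\min_{[s,t]}Z,\qquad s\le t .
\end{equation}
Its boundary is traced at constant speed by the continuous loop
$\gamma(t)=p(T_{Lt})$, $t\in[0,1]$; see \cite[Section 1.2.2]{GM19a}.

If $X$ is instead a standard Brownian motion, the excursions of
$(X-\underline X,Z^0)$, indexed by $x=-\underline X$, form a Poisson process of
intensity $2\,dx\,\mathbb N_0$. Here $\mathbb N_0$ is the excursion measure of
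the Brownian snake. It gives mass $3/(2r^2)$ to the excursions whose labels reach
$-r$ \cite[Lemma 2.1]{LGW06}. In that case, therefore,
\begin{equation}\label{e.snake}
\P\Big(\min_{[0,T_h]}Z^0\le-r\Big)\le 3h/r^2,\qquad h,r>0 .
\end{equation}

\subsection{Gluing and the shocked map}

For a continuous $g:[0,1]\to\R$, write $s\sim_g t$ if
$g(s)=g(t)=\min_{[s\wedge t,s\vee t]}g$. The tree coded by $g$ is
$[0,1]/\!\sim_g$. The CRT is the tree coded by a normalised Brownian excursion
$\e$.

Let $(M,d)$ be a compact metric space with a loop $\gamma:[0,1]\to M$, whose
range we call $\partial$. The gluing of $M$ along $g$ is given by the
pseudo-distance
\[
d^g(x,y)=\inf\sum_{i=0}^m d(x_i,y_i).
\]
The infimum is over $m\ge0$ and sequences with $x_0=x$ and $y_m=y$ such that each
pair $(y_{i-1},x_i)$ equals $(\gamma(t),\gamma(s))$ for some $t\sim_g s$.
Identifying all of $\partial$ to one point gives instead
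\[
d^\partial(x,y)=\min\{d(x,y),\ d(x,\partial)+d(y,\partial)\}.
\]
These satisfy
\begin{equation}\label{e.sandwich}
d^\partial\le d^g\le d^\partial+\sup_{s,t}d^g(\gamma(s),\gamma(t)).
\end{equation}
The first inequality holds because $y_0,x_m\in\partial$ whenever $m\ge1$. The
second follows from $d^g\le d$ and the triangle inequality.

\begin{defn}[Shocked map]\label{d.sm}
Let $\e$ be independent of $(\QQQ,D,\gamma)$. The shocked map is the space
$\Smm=\QQQ/\{D^\e=0\}$ with the distance $D^\e$, and $\Stm$ is the image of
$\gamma$ in $\Smm$.
\end{defn}

\subsection{The tree-decorated quadrangulation}\label{ss.discrete}

This subsection is not needed for Theorem~\ref{t.main}. We view maps as metric
graphs with edges of length $1$. Let $\rqq^b$ be a uniform rooted quadrangulation
with $f$ inner faces and a simple boundary of length $2k$. Let
$\gamma_f:[0,1]\to\rqq^b$ trace its boundary at constant speed from the root. Let
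$g_f$ be an independent uniform Dyck path with $2k$ steps, linearly interpolated
and with time rescaled to $[0,1]$. By the bijection of \cite{FS20}, the gluing of
$\rqq^b$ along $g_f$, together with the image of $\gamma_f$, has the law of
$(\rqq_f,\rtt_f)$. Moreover $g_f/\sqrt{2k}\to\e$ in law for the uniform norm
\cite{LG05}.

Spaces with curves $(M_n,\gamma_n)$ converge to $(M,\gamma)$ in the
Gromov--Hausdorff-uniform topology if and only if there are correspondences
between $M_n$ and $M$ that contain all pairs $(\gamma_n(t),\gamma(t))$ and whose
distortions tend to $0$. The input of Theorem~\ref{t.discrete}(ii) is that, in
this topology,
\begin{equation}\label{e.input}
\big((8f/9)^{-1/4}\rqq^b,\gamma_f\big)\longrightarrow(\QQQ,\gamma)
\quad\text{in law, with }L=3\sigma/\sqrt2 .
\end{equation}
Without the curves, this is the main theorem of \cite{BCFS}. The version with
curves is stated there, without a detailed proof, in the remark after that
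theorem, and it is outlined in \cite[Appendix B]{FS23}. We do not reprove it. Its
analogue for free area is \cite[Theorem 1.4]{GM19a}.

\section{The continuous map}\label{s.cont}

In this section we prove Theorem~\ref{t.main}. Write
$\rho(s,t)=D(\gamma(s),\gamma(t))$. Call $(u,v)$ an \emph{excursion interval} if
$\e(u)=\e(v)<\e(t)$ for all $t\in(u,v)$; in particular $u\sim_\e v$. A
\emph{chain from $s$} is a finite sequence
\[
s=s_0\le t_0<s_1\le t_1<\dots<s_m\le t_m=1
\]
in which every gap $(t_{i-1},s_i)$ is an excursion interval. Its \emph{cost} is
$\sum_i\rho(s_i,t_i)$, which is an upper bound for $D^\e(\gamma(s),\gamma(1))$.

\begin{prop}\label{p.chain}
For each $s\in(0,1)$, almost surely there are chains from $s$ of arbitrarily
small cost.
\end{prop}

The proposition rests on one lemma about the disk and one about Brownian motion.

\begin{lemma}\label{l.disk}
For all $s,t\in[0,1]$, we have $\E[\rho(s,t)]\le C|t-s|^{1/2}$.
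\end{lemma}

\begin{proof}
Put $x=Ls$, $y=Lt$ and $h=y-x$. By the triangle inequality, continuity and
Fatou's lemma, we may assume that $0<h\le L/2$ and $y<L$. On $[T_x,T_y]$ the
process $-\underline X$ stays in $[x,y]$, and $Z^0$ vanishes at both ends. So
\eqref{e.labels} gives
\[
\rho(s,t)\le 2\sqrt3\,\Big(\max_{[x,y]}b-\min_{[x,y]}b\Big)+2\Delta,
\qquad \Delta=-\min_{[T_x,T_y]}Z^0 .
\]
The first term has mean at most $C\sqrt h$, as one sees by writing
$b(u)=\beta_u-u\beta_L/L$ with $\beta$ a Brownian motion.

The conditional law of $\Delta$ given $X$ depends only on the piece of $X$
between $T_x$ and $T_y$. For Brownian motion this piece is independent of $T_x$,
and is a translate of Brownian motion stopped at $T_h$. Integrate
\eqref{e.density} over $T_x$, using $j_x*j_{L-y}=j_{L-h}$. This shows that the
law of the piece under the bridge has density
$j_{L-h}(1-(T_y-T_x))/j_L(1)$ with respect to its Brownian law. The density is at
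most $C$, because $L-h\ge L/2$. By \eqref{e.snake} we get
$\P(\Delta\ge r)\le\min(1,Ch/r^2)$, and so $\E[\Delta]\le C\sqrt h$.
\end{proof}

For a compact set $A\subset\R$, let
\[
\HH(A)=\inf\Big\{\sum_i|I_i|^{1/2}:\ (I_i)\text{ is a finite cover of $A$ by
intervals}\Big\}.
\]
This quantity is monotone, subadditive and translation invariant, and
$\HH(\lambda A)=\sqrt\lambda\,\HH(A)$ for $\lambda>0$. Open intervals with
rational endpoints give the same infimum. Hence, for a random compact set $A$,
$\HH(A)$ is measurable and nearly optimal covers can be chosen measurably.

\begin{lemma}[Taylor]\label{l.records}
Let $B$ be a standard Brownian motion and $R=\{t\ge0:B_t=\min_{[0,t]}B\}$. Almost
surely, $\HH(R\cap[0,t])=0$ for all $t$.
\end{lemma}

\begin{proof}
Let $\tau_a$ be the hitting time of $-a$ by $B$. By scaling, it is enough to show
that $Y=\HH(R\cap[0,\tau_1])$ vanishes almost surely.

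We first check that $\E[Y^2]<\infty$. Set $S_0=0$ and
$S_{n+1}=\min(R\cap[S_n+1,\infty))$, so that the intervals $[S_n,S_n+1]$ cover
$R$. By the strong Markov property, the increments $B_{S_n+1}-B_{S_n}$ are
independent standard Gaussians. The first index $N$ at which the increment is
below $-1$ is thus geometric. Since $B_{S_N}\le0$, we have $\tau_1\le S_N+1$, and
so $Y\le N+1$.

Next, $Y'=\HH(R\cap[\tau_1,\tau_2])$ is an independent copy of $Y$. The variable
$\HH(R\cap[0,\tau_2])$ is at most $Y+Y'$, and by scaling it has the law of $2Y$.
Therefore
\[
4\,\E[Y^2]\le\E[(Y+Y')^2]=2\,\E[Y^2]+2\,\E[Y]^2 .
\]
So $Y$ has variance $0$ and is almost surely constant. The constant is $0$,
because $Y\le\sqrt{\tau_1}$ and $\P(\tau_1<\epsilon)>0$ for every $\epsilon>0$.
\end{proof}

We now put the two lemmas together.

\begin{proof}[Proof of Proposition~\ref{p.chain}]
The compact set $R_s=\{t\in[s,1]:\e(t)=\min_{[s,t]}\e\}$ contains $s$ and $1$.
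For $s<u<1$, the law of $(\e(s+t)-\e(s))_{0\le t\le u-s}$ is absolutely
continuous with respect to Wiener measure. Lemma~\ref{l.records} then gives
$\HH(R_s\cap[s,u])=0$, so $\HH(R_s)\le\sqrt{1-u}$. Letting $u\uparrow1$, we get
$\HH(R_s)=0$ almost surely.

Given $\epsilon>0$, choose, as a function of $\e$, a finite cover of $R_s$ by
closed intervals with $\sum|I_i|^{1/2}\le\epsilon$. Merge the intervals that
intersect, discard those that miss $R_s$, and shrink the others until their
endpoints lie in $R_s$. None of this increases the sum. We obtain disjoint
intervals $[s_0,t_0],\dots,[s_m,t_m]$, in increasing order, with $s_0=s$ and
$t_m=1$. A gap $(t_{i-1},s_i)$ does not meet $R_s$, so on it the running minimum
of $\e$ from time $s$ is constant and strictly below $\e$. The ends of the gap
are in $R_s$, so it is an excursion interval. We have thus built a chain.

Since $\rho$ is independent of $\e$, Lemma~\ref{l.disk} gives
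\[
\E\Big[\sum_i\rho(s_i,t_i)\ \Big|\ \e\Big]\le C\sum_i(t_i-s_i)^{1/2}\le C\epsilon .
\]
Along $\epsilon=2^{-n}$ the costs are therefore almost surely summable, and they
tend to $0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.main}]
By Proposition~\ref{p.chain}, almost surely $D^\e(\gamma(s),\gamma(1))=0$ for all
rational $s\in(0,1)$. This extends to all $s\in[0,1]$, because $D^\e\le D$ and
$\gamma$ is continuous. So $\Stm$ is a single point, and \eqref{e.sandwich} gives
$D^\e=D^\partial$.
\end{proof}

\begin{rem}
The disk entered only through Lemma~\ref{l.disk}. The theorem therefore holds for
any random compact space with a loop that is independent of the tree and
satisfies the bound of that lemma.
\end{rem}

\section{The discrete map}\label{s.disc}

This section proves Theorem~\ref{t.discrete}. The upper bound comes from the
chains of Section~\ref{s.cont}. The lower bound is a separate argument.

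\subsection{Upper bound and scaling limit}

\begin{proof}[Proof of Theorem~\ref{t.discrete}(ii)]
By independence and Skorokhod's theorem, we may assume that \eqref{e.input} and
$g_f/\sqrt{2k}\to\e$ hold almost surely. Let $d_f$ be the rescaled distance of
$\rqq^b$. Let $\rho_f(s,t)$ and $\delta_f(s,t)$ be the distances from
$\gamma_f(s)$ to $\gamma_f(t)$ for $d_f$ and for the glued distance $d_f^{g_f}$
respectively. Then $\delta_f\le\rho_f$, and $\rho_f\to\rho$ uniformly.

Let $(u,v)$ be an excursion interval and let $\eta>0$ be small. Choose a level
strictly between $\e(u)$ and $\min_{[u+\eta,v-\eta]}\e$. For large $f$, the
function $g_f/\sqrt{2k}$ is below this level at $u$ and $v$, and above it on
$[u+\eta,v-\eta]$. Hence $u'\sim_{g_f}v'$ for some $u'\in[u,u+\eta]$ and
$v'\in[v-\eta,v]$, and $\delta_f(u,v)\le\rho_f(u,u')+\rho_f(v',v)$. As $\eta$ is
arbitrary, $\delta_f(u,v)\to0$.

It follows that $\limsup\delta_f(s,1)$ is at most the cost of any chain from $s$.
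By Proposition~\ref{p.chain}, $\delta_f(s,1)\to0$ for all rational $s\in(0,1)$.
The convergence is uniform on $[0,1]$, since
$|\delta_f(s,1)-\delta_f(t,1)|\le\rho_f(s,t)$. So the rescaled diameter of the
tree tends to $0$.

Finally, take a correspondence that contains the pairs $(\gamma_f(t),\gamma(t))$
and has distortion $\eta$ for $d_f$ and $D$. Its distortion for $d_f^\partial$
and $D^\partial$ is at most $2\eta$. By \eqref{e.sandwich}, its distortion for
$d_f^{g_f}$ and $D^\partial=D^\e$ is at most $2\eta+\sup\delta_f$. This proves
the convergence.
\end{proof}

\subsection{Estimates for Boltzmann quadrangulations}

Let $q_{m,p}$ be the number of rooted quadrangulations with $m$ inner faces and a
simple boundary of length $2p$. By \cite{BG09},
\[
q_{m,p}=3^{m-p}\frac{(3p)!}{p!\,(2p-1)!}\,\frac{(2m+p-1)!}{(m-p+1)!\,(m+2p)!}
\]
for $m\ge p-1$, and $q_{m,p}=0$ otherwise. Write $|q|$ for the number of inner
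faces of $q$, and $z_p=\sum_m12^{-m}q_{m,p}$. The Boltzmann law $\P_p$ gives
probability $12^{-|q|}/z_p$ to each such map of perimeter $2p$.

With $N=2m+p+1$ and $S$ a simple random walk, the formula reads
\[
12^{-m}q_{m,p}=4p\Big(\frac23\Big)^p\binom{3p}{p}\frac{\P(S_N=3p-1)}{N(N-1)}
\asymp\Big(\frac92\Big)^p\,\frac{\sqrt p}{N^2}\,\P(S_N=3p-1).
\]
The last probability is always at most $CN^{-1/2}e^{-cp^2/N}$, and it is of order
$1/p$ when $m\asymp p^2$. Summing and maximising over $m$, we get
\begin{equation}\label{e.counting}
z_p\asymp(9/2)^pp^{-5/2},\qquad \sup_m\P_p(|q|=m)\le Cp^{-2},\qquad
\P_k(|q|=f)\ge ck^{-2},
\end{equation}
the last bound being for large $f$.

Let $A$ be a non-empty arc of boundary vertices. Its \emph{overshoot} $O$ is the
largest distance to $A$, measured along the boundary, of a boundary vertex that
shares an inner face with a vertex of $A$.

\begin{lemma}\label{l.overshoot}
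For every fixed arc $A$, every $j\ge2$ and every $m$,
\[
\P_p(O\ge j)\le Cj^{-1/2},\qquad \P_p(O\ge j,\ |q|=m)\le Cj^{-1/2}p^{-2}.
\]
\end{lemma}

\begin{proof}
Fix two vertices $u,v$ at boundary distance $r\in[2,p]$, and suppose that they
share an inner face. The map is bipartite. So if $r$ is odd, an edge joins $u$ to
$v$, and we cut along it. If $r$ is even, they are opposite corners of the face.
We then join them by a new path of two edges, which splits the face into two
quadrangles, and cut along this path.

In both cases we get two quadrangulations with simple boundaries, which determine
$q$. Their half-perimeters are $p_1=\lfloor r/2\rfloor+1$ and
$p_2=\lfloor p-r/2\rfloor+1\ge p/2$. Together they have $|q|$ inner faces if $r$
is odd, and $|q|+1$ if $r$ is even. By \eqref{e.counting}, $u$ and $v$ share an
inner face with probability at most $12z_{p_1}z_{p_2}/z_p\le Cr^{-5/2}$. If we
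also require $|q|=m$, the first piece fixes the area of the second, which gives a
further factor $Cp^{-2}$.

At most $2r$ pairs $u\in A$, $v\notin A$ are at boundary distance $r$. Summing
over $r\ge j$ gives both bounds.
\end{proof}

\subsection{Peeling and the lower bound}

From now on $f$ is large. For integers $|i|\le k$, set
$v_i=\gamma_f(\frac12+\frac i{2k})$ and
$W_i=g_f(\frac12+\frac i{2k})-g_f(\frac12)$. We shall bound from below the
distance in $\rqq_f$ between $v_0$ and the root vertex $v_k=v_{-k}$.

Let $\Q$ be the law under which $\rqq^b$ has law $\P_k$ and $W$ is an independent
two-sided simple random walk. Every event $E$ that depends only on $\rqq^b$ and
$(W_i)_{|i|\le k/2}$ satisfies
\begin{equation}\label{e.transfer}
\P(E)\le Ck^2\,\Q(E,\ |\rqq^b|=f).
\end{equation}
For the map this is \eqref{e.counting}. For the walk, let $n=\lfloor k/2\rfloor$
and let $a_x$ count the non-negative paths from $0$ to $x$ with $k-n$ steps.
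Prescribe the $2n$ central steps of a Dyck path, with sum $y$. The number of ways
to complete it is at most
$\sum_xa_xa_{x+y}\le\sum_xa_x^2=\mathrm{Cat}_{k-n}\le C4^{-n}\mathrm{Cat}_k$,
where $\mathrm{Cat}_k$ is the $k$-th Catalan number. This proves
\eqref{e.transfer}.

\subsubsection*{The exploration}
For an integer $h\ge1$, let $I_h$ be the largest interval of integers containing
$0$ on which $W>-h$. Call $h$ \emph{small} if $I_h\subset[-k/4,k/4]$. In that case
the vertices $v_i$, $i\in I_h$, are glued only to one another, and we let $P_h$
be the path formed by the other boundary vertices.

We build integers $h_l$ and sets of inner faces $U_l$, starting from $h_0=1$ and
the set $U_0$ of all inner faces. They will have the following property.
\begin{itemize}
\item[$(*)$] $U_l$ is bounded by a simple cycle of length at least $k-1$. If
$h_l$ is small, $U_l$ contains every inner face incident to a vertex of
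$P_{h_l}$.
\end{itemize}
Step $l$ goes as follows.
\begin{enumerate}[(a)]
\item If $h_l$ is not small, stop. Otherwise, let $A_l$ be the arc of vertices of
$\partial U_l$ that are not in $P_{h_l}$, and let $O_l\ge1$ be its overshoot in
$U_l$.
\item If $O_l>k/4$, stop.
\item Let $h_{l+1}$ be the least $h$ such that $I_h$ contains all integers within
distance $O_l$ of $I_{h_l}$. Remove from $U_l$ the faces incident to a vertex of
$A_l$. Among the remaining faces, let $U_{l+1}$ be the component, for adjacency
across edges, of the faces around $v_k$.
\end{enumerate}

Let us check $(*)$ for $l+1$. The vertices $v_i$ with $i$ at distance more than
$O_l$ from $I_{h_l}$ form a path and touch no removed face. The inner faces
around them are connected across edges, so they all lie in $U_{l+1}$. These
vertices include the $v_i$ with $|i|>k/2$, and they include $P_{h_{l+1}}$ if
$h_{l+1}$ is small. Next, each removed face is linked in the dual map to the
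outside of $U_l$, by turning around a vertex of $A_l$. So both $U_{l+1}$ and its
complement, external face included, are connected in the dual. The edges between
them form a minimal cut of the dual, that is, a simple cycle of $\rqq^b$.

We need two properties of this exploration. The first is that it controls
distances. When $h_l$ is small, let $V_l$ be the set of vertices of $U_l$ that
are not in $A_l$. It consists of $P_{h_l}$ and the interior vertices of $U_l$. So
it is a union of gluing classes, and it contains $v_k$ but not $v_0$. By $(*)$,
any neighbour in $\rqq^b$ of a vertex of $V_{l+1}$ lies on a face of $U_{l+1}$,
and hence in $V_l$. By induction, $V_l$ is at distance more than $l$ from $v_0$
after the gluing. Thus $\diam(\rtt_f)\le\ell$ forces the exploration to stop at
some step $l\le\ell$.

The second is the Markov property under $\Q$. Suppose that step $l$ is reached.
Condition on the map outside $U_l$, and on $W$ up to its first visit to $-h_l$ on
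each side of $0$. Then $U_l$ is a Boltzmann quadrangulation, the two
continuations of $W$ are simple random walks, and the three are independent.
Indeed, no vertex of $A_0,\dots,A_{l-1}$ belongs to $U_l$. Changing the inside of
$U_l$ or the continuations of $W$ therefore leaves the earlier steps unchanged,
and the weights factorise.

\begin{proof}[Proof of Theorem~\ref{t.discrete}(i)]
Let $\ell=\lfloor\epsilon f^{1/4}/\log f\rfloor$. We may assume that
$\epsilon\le1$ and $\ell\ge1$. Let $E_a$ and $E_b$ be the events that the
exploration stops at a step $l\le\ell$ by rule (a) and by rule (b) respectively.
They depend only on $\rqq^b$ and $(W_i)_{|i|\le k/4+1}$.

At each step, the condition $|\rqq^b|=f$ prescribes the area of $U_l$, whose
perimeter is at least $k-1$. The Markov property, \eqref{e.counting} and
Lemma~\ref{l.overshoot} then give
\[
\Q(E_a,\ |\rqq^b|=f)\le Ck^{-2}\,\Q(E_a),\qquad
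\Q(E_b,\ |\rqq^b|=f)\le C\ell\,k^{-1/2}k^{-2}.
\]
By \eqref{e.transfer}, $\P(\diam(\rtt_f)\le\ell)\le C\,\Q(E_a)+C\epsilon$.

It remains to bound $\Q(E_a)$. Keep $h_l$ constant once the exploration has
stopped. In (c), the increment $h_{l+1}-h_l$ is at most $1$ plus the largest
displacement of the two continuations of $W$ during their first $O_l$ steps. By
the Markov property and Doob's inequality, its mean given the past and $O_l$ is
at most $C\sqrt{O_l}$. Since $O_l\le k/4$ in (c), Lemma~\ref{l.overshoot} yields
\[
\E_\Q[h_{l+1}-h_l]\le C\sum_{j=1}^{k}j^{-1/2}\,j^{-1/2}\le C\log k .
\]
Hence $\E_\Q[h_\ell]\le C\ell\log k\le C\epsilon\sqrt k$. On $E_a$ the integer
$h_\ell$ is not small. By the reflection principle, a fixed $h$ fails to be small
with probability at most $Ch/\sqrt k$. Taking $h=\lceil\sqrt{\epsilon k}\,\rceil$,
we conclude that
\[
\Q(E_a)\le\Q(h_\ell>h)+\Q(h\text{ is not small})\le C\sqrt\epsilon .\qedhere
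\]
\end{proof}

\end{document}
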